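# Realizability in Semantics-Guided Synthesis with User-Defined Operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Realizability logic proves that a set of programs contains one that meets a specification. It is known to be sound and complete for sequential composition, choice, and Kleene star. We prove soundness and completeness for all operators definable by Horn clauses, and we determine how strong the assertions have to be. For an operator given by its language of executions, the optimal proof rule needs as many Hoare triples per argument as the Boolean rank of that argument's contexts. Hence the original assertions suffice exactly for local languages, and finitely many triples suffice exactly for regular languages. The boundary is also computational. On $n$ states, realizability has complexity $2^{\Theta(n)}$ if all these operators are local and $2^{\Theta(n^2)}$ otherwise. If termination is required, ranking functions give a complete logic for local operators, and the complexity becomes $2^{\Theta(n\log n)}$. The lower bounds are unconditional.

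## 1 Introduction

In semantics-guided synthesis (SemGuS) [9], every task brings its own programming language. The user supplies a grammar, Horn clauses that give meaning to the operators, and a specification. Verifying candidates one by one is expensive in this generality, which has motivated logics for whole sets of programs. Unrealizability logic [8, 10] shows that no program in a set solves the task. The realizability logic of Meyer, Tepe, and Wolff [16] shows that some program does.

The assertions of realizability logic are *selections*, sets of predicates that stand for synthesis alternatives. A triple $\langle R\rangle\,\mathsf{sk}\,\langle S\rangle$ says that every postcondition in $S$ can be established from some precondition in $R$ by some completion of the sketch $\mathsf{sk}$. The main theorem of [16] is soundness and completeness for three fixed operators: sequential composition, choice, and Kleene star. For any other operator, finding a proof rule is left to the user.

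Such a rule may not exist. Take a Boolean variable `x` and the non-terminals

```
N  ::=  x = 0  |  x = 1
N' ::=  x = 0  |  x = 1  |  x = !x
```

They satisfy the same triples, because for each single precondition one of the constant assignments is at least as good as the negation. Now let `around(p, a)` execute `p; a; p`, and ask for a program that leads from $x=0$ to $x=0$ without failing. The sketch `around(N', assert(x == 1))` has a solution, and `around(N, assert(x == 1))` has none. No rule whose premises are triples about the arguments can tell them apart. One has to say that the *same* program satisfies two Hoare triples.

We therefore let selections range over vectors of predicates, and we call the length of the vectors the *width*. With unrestricted width, completeness is not hard to obtain. But a wide vector can describe the entire semantics of a program, which defeats the abstraction that realizability logic was designed for. The real problem is to find the least width that gives completeness, and we solve it.

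Our contributions are the following.

- A realizability logic that is sound and complete for every operator definable by Horn clauses, with rules obtained from the clauses (Section 3). We characterize when its restriction to width $k$ stays complete. When it does not, no compositional logic of width $k$ is complete.
- An explicit rule with the optimal width for every control operator (Section 4). Width one, the setting of [16], suffices exactly for flowcharts in which each argument occurs once. For all other control operators, no fixed width suffices.
- A complete logic for total correctness of these flowcharts, in which ranking functions replace predicates (Section 5).
- Matching upper and lower bounds for finite state spaces (Section 6). They show that no other choice of assertions is asymptotically more concise.

As in [16], predicates are semantic objects, and we do not fix an assertion language. We first set up the programming model.

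## 2 Preliminaries

### 2.1 Parameters

Fix a set $\mathit{States}$. An *operator* of arity $m$ is a monotone map from $m$-tuples of binary relations on $\mathit{States}$ to binary relations. Commands are operators of arity zero. We write $pq$ for the relational composition "first $p$, then $q$".

A *Horn operator* is given by finitely many clauses $H\leftarrow\varphi\wedge B_1\wedge\dots\wedge B_l$. The constraint $\varphi$ is an arbitrary condition on the variables, which may range over auxiliary sorts. The head is an atom over an output symbol $\mathit{Out}$ or an auxiliary symbol. Body atoms may also use the argument symbols $X_1,\dots,X_m$. The value $\mathsf{op}(\bar p)$ is $\mathit{Out}$ in the least model with $X_i:=p_i$.

This is the SemGuS format, where the clauses for a term mention the term itself and its immediate subterms [9, 17]. Expressions and other sorts are covered by letting $\mathit{States}$ be the disjoint union of all input and output domains. Derivations of facts are finite, so Horn operators preserve unions of chains.

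A *control operator* is given by a non-empty language $L$ over the letters $X_1,\dots,X_m$. For a word $w$, let $p_w$ be the composition of the corresponding arguments, and set
$$\mathsf{op}_L(\bar p)=\bigcup_{w\in L}p_w .$$
This is a Horn operator: an auxiliary relation records runs with their labels, and a constraint tests $w\in L$. The three operators of [16] have the languages $\{X_1X_2\}$, $\{X_1,X_2\}$, and $X_1^*$. Recursive procedures give context-free languages.

Let $\mathit{First}$, $\mathit{Last}$, and $\mathit{Follow}$ collect the first letters, last letters, and factors of length two of the words in $L$. The language is *local* if it contains every non-empty word that is consistent with these three sets. Equivalently, $\mathsf{op}_L$ is a non-deterministic flowchart in which each argument labels at most one box. It is known [1, Proposition 3.7] that $L$ is local if and only if, for all letters $X$ and words $u,v,u',v'$,
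$$uXv\in L\ \text{ and }\ u'Xv'\in L\quad\text{imply}\quad uXv'\in L. \tag{1}$$

### 2.2 Programs and Sketches

A *program* is a term over the operators, and $[\![\mathsf{prog}]\!]$ is the relation it denotes. A *sketch* may also contain non-terminals. There are finitely many non-terminals, each with finitely many productions $\mathsf N::=\mathsf{sk}$. The set $\mathit{drv}(\mathsf{sk})$ consists of the programs obtained by rewriting all non-terminals, independently for each occurrence. A *context* $K$ is a program with exactly one hole.

Failure can be modeled by a state $\mathsf{err}$ that every command maps to itself only. The other states are then called *ordinary*. The predicate $\mathit{fail}$ of [16] corresponds to the set of all states, including $\mathsf{err}$.

### 2.3 Hoare Logic

A *vector predicate* is a family $r=(r_j)_{j\in J}$ of sets of states. Two vector predicates over the same index set define the *contract*
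$$\mathit{rel}(r,s)=\{(\sigma,\tau)\mid \forall j\in J.\ \sigma\in r_j\Rightarrow\tau\in s_j\}.$$
A program satisfies all Hoare triples $\{r_j\}\,\mathsf{prog}\,\{s_j\}$ if and only if $[\![\mathsf{prog}]\!]\subseteq\mathit{rel}(r,s)$. Every relation $c$ is a contract, and its *width* is the least $|J|$ that defines it.

The *(Boolean) rank* of a set of pairs is the least number of rectangles $A\times B$ whose union it is. Intersecting with a rectangle does not increase the rank. The complement of $\mathit{rel}(r,s)$ is $\bigcup_j r_j\times(\mathit{States}\setminus s_j)$, so **the width of a contract is the rank of its complement**.

## 3 Realizability Logic

### 3.1 Soundness and Completeness

Let $R$ and $S$ be sets of vector predicates over a common index set. We define
$$\models\langle R\rangle\,\mathsf{sk}\,\langle S\rangle\quad\text{by}\quad\forall s\in S.\ \exists r\in R.\ \exists\,\mathsf{prog}\in\mathit{drv}(\mathsf{sk}).\ [\![\mathsf{prog}]\!]\subseteq\mathit{rel}(r,s).$$
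For a one-element index set, this is the definition in [16]. The logic has three rules, of which the last two are adapted from [16].

$$\frac{\vdash\langle\{r^i\}\rangle\,\mathsf{sk}_i\,\langle\{s^i\}\rangle\ \ (1\le i\le m)\qquad \mathsf{op}\big(\mathit{rel}(r^1,s^1),\dots,\mathit{rel}(r^m,s^m)\big)\subseteq\mathit{rel}(r,s)}{\vdash\langle\{r\}\rangle\,\mathsf{op}(\mathsf{sk}_1,\dots,\mathsf{sk}_m)\,\langle\{s\}\rangle}\ \textbf{(OP)}$$

$$\frac{\mathsf N::=\mathsf{sk}\qquad\vdash\langle R\rangle\,\mathsf{sk}\,\langle S\rangle}{\vdash\langle R\rangle\,\mathsf N\,\langle S\rangle}\ \textbf{(ANG)}\qquad\quad\frac{\vdash\langle R_i\rangle\,\mathsf{sk}\,\langle S_i\rangle\qquad R_i\subseteq R\quad(i\in I)}{\vdash\langle R\rangle\,\mathsf{sk}\,\langle\bigcup_{i\in I}S_i\rangle}\ \textbf{(GATHER)}$$

Each premise of (OP) may have its own index set. The side condition does not mention the argument sketches. For a Horn operator, it holds if and only if the clauses have a model with $X_i:=\mathit{rel}(r^i,s^i)$ and $\mathit{Out}\subseteq\mathit{rel}(r,s)$. This model plays the role of a loop invariant, and checking it takes one implication per clause and one for the inclusion.

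A *format* is a set $\mathcal C$ of contracts. A triple is *in* $\mathcal C$ if $\mathit{rel}(r,s)\in\mathcal C$ for all $r\in R$ and $s\in S$. We write $\mathcal W_k$, $\mathcal W_{\mathrm{fin}}$, $\mathcal W_\omega$, and $\mathcal W_{\mathrm{all}}$ for the contracts of width at most $k$, of finite width, of at most countable width, and of any width.

A tuple $\bar p$ is *safe* for $\mathsf{op}$ and $c$ if $\mathsf{op}(\bar p)\subseteq c$. The format $\mathcal C$ is *closed* if, for every operator and every $c\in\mathcal C$, each safe tuple lies below a safe tuple with all components in $\mathcal C$. The format $\mathcal W_{\mathrm{all}}$ is closed for all operators.

**Theorem 1 (Sound-And-Complete).** *Let $\mathcal C$ be closed. A triple $\langle R\rangle\,\mathsf{sk}\,\langle S\rangle$ in $\mathcal C$ is valid if and only if it has a derivation in $\mathcal C$. The derivation can be chosen finite if $S$ is finite. From any derivation and any $s\in S$, a precondition and a program that establish $s$ can be extracted without backtracking.*

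*Proof.* For soundness and extraction, fix $s\in S$ and argue by induction on the derivation. At (GATHER), continue with any premise whose postcondition contains $s$. At (ANG), continue with the premise. At (OP), the premises yield programs with $[\![\mathsf{prog}_i]\!]\subseteq\mathit{rel}(r^i,s^i)$. By monotonicity and the side condition, $\mathsf{op}(\mathsf{prog}_1,\dots,\mathsf{prog}_m)$ satisfies $\mathit{rel}(r,s)$. None of these steps can fail.

For completeness, (GATHER) reduces the claim to a triple $\langle\{r\}\rangle\,\mathsf{sk}\,\langle\{s\}\rangle$ with a witness $\mathsf{prog}$. We use induction on the tree that derives $\mathsf{prog}$ from $\mathsf{sk}$. A non-terminal is handled by (ANG). If $\mathsf{sk}=\mathsf{op}(\mathsf{sk}_1,\dots,\mathsf{sk}_m)$, the semantics of the subprograms form a tuple that is safe for $\mathit{rel}(r,s)$. Closedness gives a safe tuple $(\mathit{rel}(r^i,s^i))_i$ in $\mathcal C$ above it. The subprograms witness the corresponding premises, so the induction hypothesis and (OP) apply. ∎

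### 3.2 The Least Width

Closedness might look like an artifact of our rules, but it is necessary for any compositional logic. Write $\mathsf{sk}\equiv_{\mathcal C}\mathsf{sk}'$ if the two sketches satisfy the same triples in $\mathcal C$. Following [10], call $\mathcal C$ *compositional* if the operators preserve $\equiv_{\mathcal C}$, for every choice of commands and productions.

Suppose a sound and complete logic inspects the arguments of an operator only through triples in $\mathcal C$. Then $\mathcal C$ is compositional, because the premises about one argument can be exchanged for the same premises about an equivalent one.

**Theorem 2 (Exactness).** *Let all operators be Horn operators, and let $\mathcal C=\mathcal W_k$ with $k\ge1$. The following are equivalent.*

- *(a) $\mathcal C$ is closed.*
- *(b) For every operator and every $c\in\mathcal C$, all components of all maximal safe tuples are in $\mathcal C$.*
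- *(c) $\mathcal C$ is compositional.*

*The same holds for $\mathcal C=\mathcal W_{\mathrm{fin}}$ if sequential composition and choice are among the operators.*

So if any compositional logic of width $k$ is sound and complete, then ours is.

### 3.3 Discussion

*On the possible widths.* Every $k\ge1$ is the least closed width of some Horn operator. Let $\mathsf{op}(p)$ be the full relation if $p$ contains one of $(1,1),\dots,(k,k)$, and empty otherwise. For every contract except the full one, the unique maximal safe relation is the complement of these $k$ pairs, which has width $k$.

*On specifications that demand executions.* SemGuS can also require that certain input-output pairs exist, which no Hoare triple expresses. To cover this, attach to singleton triples a relation $l$, meaning that the witness also satisfies $l\subseteq[\![\mathsf{prog}]\!]$. Give (OP) the second side condition $l\subseteq\mathsf{op}(l_1,\dots,l_m)$. Soundness again follows from monotonicity.

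The choice $l_i=\mathit{rel}(r^i,s^i)=[\![\mathsf{prog}_i]\!]$ derives the exact semantics of any program. Hence an arbitrary property of $[\![\mathsf{prog}]\!]$ is realizable if and only if it holds throughout some derivable interval $[l,\mathit{rel}(r,s)]$. Our results on width do not address this extension.

## 4 Optimal Rules for Control Operators

For control operators, the width can be read off the language. For each letter $X$, define
$$C_X=\{(u,v)\mid uXv\in L\},\qquad \rho_X=\text{the rank of }C_X .$$
Fix an optimal cover $C_X=\bigcup_{t\in T_X}A_t\times B_t$, with disjoint index sets for different letters, and let $T(u,X)=\{t\in T_X\mid u\in A_t\}$.

The rule below has one Hoare triple $(r_t,s_t)$ per rectangle. In its conclusion, $r$ and $s$ are single predicates. The knowledge about the state after a word is given by
$$I_\varepsilon=r,\qquad I_{uX}=\bigcap_{t\in T(u,X)}s_t ,$$
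where the empty intersection is $\mathit{States}$.

$$\frac{\begin{array}{c}\vdash\langle\{(r_t)_{t\in T_X}\}\rangle\,\mathsf{sk}_X\,\langle\{(s_t)_{t\in T_X}\}\rangle\quad\text{for all }X\\[2pt] I_u\subseteq r_t\ \text{ for all }u,\ X,\ t\in T(u,X)\qquad\quad I_u\subseteq s\ \text{ for all }u\in L\end{array}}{\vdash\langle\{r\}\rangle\,\mathsf{op}_L\big((\mathsf{sk}_X)_X\big)\,\langle\{s\}\rangle}\ \textbf{(CTRL)}$$

If the ranks are finite, there are only finitely many distinct inclusions, and no invariant has to be supplied. For a conclusion with index set $J$, we use one copy of the predicates and inclusions per $j\in J$. The premise for $X$ then has index set $J\times T_X$.

**Theorem 3 (Optimal Rule).** *Let $L$ be any non-empty language and $k\ge1$.*

1. *Every instance of (CTRL) is an instance of (OP). Every tuple that is safe for $\mathsf{op}_L$ and $\mathit{rel}(r,s)$ lies below the premise contracts of some instance of (CTRL). In particular, width $k\rho_X$ for argument $X$ suffices for conclusions of width $k$.*
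2. *If $\mathit{States}$ is infinite, there are a contract of width at most $k$ and a safe tuple $\bar p$ such that, in every safe $\bar q\supseteq\bar p$, every component $q_X$ has width at least $k\rho_X$.*

By (1), a language is local exactly if all $\rho_X\le1$. The side conditions then read

- $r\subseteq r_X$ for $X\in\mathit{First}$,
- $s_X\subseteq r_Y$ for $XY\in\mathit{Follow}$,
- $s_X\subseteq s$ for $X\in\mathit{Last}$, and $r\subseteq s$ if $\varepsilon\in L$.

For the three operators of [16], these are its rules (SEQ), (DEM), and (LOOP) combined with consequence. A while loop with a synthesized guard $X$ and body $Y$ is local as well. Its language is $X(TYX)^*F$, where $T$ and $F$ test the flag set by the guard.

The rule can be much smaller than an annotated flowchart [5]. Let $k$ be prime and $L=\{X^i\mid k\nmid i\}$. A flowchart for $L$ needs $k$ boxes, since a shorter cycle could be pumped to reach a multiple of $k$. On the other hand, $(X^a,X^b)\in C_X$ says that the residues of $a$ and $-b-1$ modulo $k$ differ in some bit. Hence $2\lceil\log_2k\rceil$ triples suffice.

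**Corollary 4 (Trichotomy).** *Let $\mathit{States}$ be infinite. Let the operators be commands and control operators, including sequential composition and choice.*

1. *If all languages are local, $\mathcal W_1$ is closed.*
2. *If all are regular and one is not local, $\mathcal W_{\mathrm{fin}}$ is closed and no $\mathcal W_k$ is compositional.*
3. *If one is not regular, $\mathcal W_\omega$ is closed and neither $\mathcal W_{\mathrm{fin}}$ nor any $\mathcal W_k$ is compositional.*

## 5 Termination

Partial correctness accepts programs that diverge. To exclude them, we treat divergence as failure. The *total version* $\mathsf{op}^{\downarrow}_L(\bar p)$ adds to $\mathsf{op}_L(\bar p)$ every pair $(\sigma,\mathsf{err})$ such that $\sigma$ has an infinite run all of whose finite prefixes are labeled by prefixes of words in $L$. This operator is monotone, so Theorem 1 applies. Sequential composition and choice do not change.

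No fixed width is enough for the total version of Kleene star (Corollary 7). The required contracts still have a simple shape. A *ranked contract* is given by functions $f,g$ from $\mathit{States}$ to a well-ordered set, and it is the relation
$$\{(\sigma,\tau)\mid g(\tau)\le f(\sigma)\}.$$
It equals $\mathit{rel}(r,s)$ for $r_j=\{f\le j\}$ and $s_j=\{g\le j\}$. Ordinary Hoare triples are the two-valued case.

**Theorem 5 (Total-Sound-And-Complete).** *If the operators are commands and total versions of local operators, the ranked contracts form a closed format. Hence the logic is sound and complete in this format.*

## 6 Complexity of Realizability

One may hope that assertions of an entirely different kind avoid the growth in width. We rule this out by determining the complexity of the problem itself.

Fix a finite set of control operators with context-free languages that includes sequential composition, choice, and Kleene star. An instance consists of $n$ states, commands given as Boolean matrices, productions, a sketch, and predicates $r,s$. It asks whether $\models\langle\{r\}\rangle\,\mathsf{sk}\,\langle\{s\}\rangle$. Let $M$ be the size of the instance. For total correctness, all operators are replaced by their total versions.

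**Theorem 6 (Dichotomy).** *Let $b(n)$ be given by the table.*

| | partial correctness | total correctness |
|---|---|---|
| all operators local | $n$ | $n\log n$ |
| some operator not local | $n^2$ | $n^2$ |

*Realizability is decidable in time $2^{O(b(n))}M^{O(1)}$. There is an $\epsilon>0$ such that it is not decidable in time $2^{\epsilon b(n)}M^{O(1)}$.*

The upper bounds saturate the logic in the formats $\mathcal W_1$, ranked contracts, and $\mathcal W_{\mathrm{all}}$. The lower bounds use the contract that a non-terminal must meet as the memory of an alternating machine. The key step shows that every non-local operator can run one synthesized program in two different contexts. This lets the machine address the individual entries of an $n\times n$ matrix.

The same construction shows that large width is needed even when the goal is a single Hoare triple.

**Corollary 7 (Unbounded Width).** *Consider any entry of the table except the top left, and any $k$. There are a finite state space, a context $K$, predicates $r,s$, and non-terminals $\mathsf N\equiv_{\mathcal W_k}\mathsf N'$ such that $\langle\{r\}\rangle K[\mathsf N']\langle\{s\}\rangle$ is valid and $\langle\{r\}\rangle K[\mathsf N]\langle\{s\}\rangle$ is not.*

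*On other calculi.* Take any sound and complete calculus whose judgments attach $\beta(n)$ bits to a subsketch of the input. Assume its rules have boundedly many premises and can be checked in time $2^{O(\beta(n))}M^{O(1)}$. Saturation then decides realizability within a bound of the same form. By Theorem 6, $\beta(n)$ cannot be $o(b(n))$. The three formats above attain $O(b(n))$ bits.

*On encodings.* A regular operator can be simulated by a loop and a program counter, but each level of nesting needs a fresh counter in the state. A blow-up is unavoidable. By Theorem 6, for partial correctness no polynomial-time reduction from non-local to local operators gets by with $o(n^2)$ states.

*On what remains open.* For Horn operators that are not control operators, Theorem 2 gives an exact criterion, but we have neither a closed formula for the width nor a complexity classification.

## 7 Related Work

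The closest work is that of Meyer, Tepe, and Wolff [16]. Selections, the notion of validity, and the idea of backtracking-free extraction are theirs. Up to the packaging of the rules, their soundness and completeness theorem is the case $\mathcal W_1$ of Theorem 1 for three local operators. They also give verification conditions and an implementation, which we do not extend.

Vectors of states come from unrealizability logic [8], and indexing Hoare triples is the classical use of auxiliary variables [11]. Kim, Nagy, Reps, and D'Antoni [10] prove that unbounded vectors are necessary and sufficient to reason compositionally about *all* programs in a set of while programs. We borrow their method of exhibiting indistinguishable sets. Their result concerns one language and universal judgments, whereas we classify operators for existential judgments. The answers differ, since while loops have width one here. Murphy et al. [17] handle general SemGuS semantics, but verify one candidate at a time.

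The classical limits of Hoare logic, surveyed in [2], concern relative completeness for single programs. Ours persist with arbitrary semantic predicates. Beeri et al. [3] show that a selection by a constant can be propagated into a chain Datalog program, leaving only monadic predicates, exactly if the program's language is regular. This parallels the boundary between the second and third case of Corollary 4. Rectangle covers are a standard lower bound for non-deterministic automata [6]. For proof rules, Theorem 3 shows that the corresponding bound is attained.

Decidability of finite-state synthesis from a grammar is known through tree automata [12, 15], and hardness has been shown through alternating machines [13]. The top-left entry of Theorem 6 is in line with this work and with Vardi's subset construction for two-way automata [18]. Ranking functions go back to Floyd [5], and the $n\log n$ exponent is familiar from rank-based complementation [14]. To our knowledge, the exact width of proof rules and the dichotomy at locality are new.

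## A Proofs

A sketch *realizes* a contract $c$ if it derives a program whose semantics is contained in $c$. Thus $\mathsf{sk}\equiv_{\mathcal C}\mathsf{sk}'$ means that both realize the same contracts of $\mathcal C$. We use a relation as the name of the command that denotes it.

### A.1 Proofs for Section 3

**Proof of Theorem 2.** *(b) implies (a).* The union of a chain of safe tuples is safe. By Zorn's lemma, every safe tuple lies below a maximal one.

*(a) implies (c).* Let $\mathsf{sk}_i\equiv_{\mathcal C}\mathsf{sk}'_i$ for all $i$, and let $\mathsf{op}(\mathsf{sk}_1,\dots,\mathsf{sk}_m)$ realize $c\in\mathcal C$. By closedness, there is a safe tuple $\bar q$ in $\mathcal C$ such that each $\mathsf{sk}_i$ realizes $q_i$. Then $\mathsf{sk}_i'$ realizes $q_i$ as well. By monotonicity, $\mathsf{op}(\mathsf{sk}'_1,\dots,\mathsf{sk}'_m)$ realizes $c$.

*(c) implies (b).* Suppose $\bar q$ is a maximal safe tuple for $c\in\mathcal C$ and $q_i\notin\mathcal C$. Let $Z$ be the complement of $q_i$.

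A cover of $Z$ by $k$ rectangles assigns to each state two subsets of $\{1,\dots,k\}$, recording the rectangles in which it is a row or a column. There is one constraint per pair of states. By compactness, if $Z$ has rank greater than $k$, then so has $E=Z\cap(P\times P')$ for some finite sets $P,P'$. For $\mathcal C=\mathcal W_k$, we take this $E$. For $\mathcal C=\mathcal W_{\mathrm{fin}}$, we unite the sets $P$ and the sets $P'$ over all $k$, and obtain a countable $E=Z\cap(P\times P')$ of infinite rank. In both cases,
$$\text{every }c'\in\mathcal C\text{ with }q_i\subseteq c'\text{ contains an element of }E. \tag{2}$$
Otherwise the complement of $c'$ would meet $P\times P'$ exactly in $E$, and the rank of $E$ would be at most the width of $c'$.

We construct a non-terminal $\mathsf N$ whose programs denote exactly the relations $q_i\cup\{e\}$ with $e\in E$. If $E$ is finite, we list them as commands. If $E=\{(\sigma_a,\tau_a)\mid a\in\mathbb N\}$, we choose distinct states $z_0,z_1,\dots$ and use
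$$\mathsf N::=q_i+(\mathsf{in};\mathsf G;\mathsf{out}),\qquad\mathsf G::=\{(z_0,z_0)\}\ \mid\ \mathsf{dec};\mathsf G;\mathsf{inc}.$$
Here $\mathsf{in}$, $\mathsf{out}$, $\mathsf{inc}$, and $\mathsf{dec}$ consist of all pairs $(\sigma_a,z_a)$, $(z_a,\tau_a)$, $(z_a,z_{a+1})$, and $(z_{a+1},z_a)$, respectively. The programs of $\mathsf G$ denote the relations $\{(z_a,z_a)\}$, as required.

Let $\mathsf N'::=\mathsf N\mid q_i$. By (2), $\mathsf N\equiv_{\mathcal C}\mathsf N'$. The sketch $\mathsf{op}(q_1,\dots,\mathsf N',\dots,q_m)$ realizes $c$. By maximality of $\bar q$, the sketch $\mathsf{op}(q_1,\dots,\mathsf N,\dots,q_m)$ does not. So $\mathcal C$ is not compositional. ∎

### A.2 Proofs for Section 4

Write $u^{-1}L=\{v\mid uv\in L\}$. The cover of $C_X$ gives
$$(uX)^{-1}L=\bigcup_{t\in T(u,X)}B_t. \tag{3}$$

**Proof of Theorem 3(1).** We first treat a conclusion of width one. Assume the side conditions of (CTRL), and let $q_X$ be the contract in the premise for $X$. We show $q_u(r)\subseteq I_u$ by induction on $u$. The case $u=\varepsilon$ is trivial. A state in $I_u$ lies in $r_t$ for all $t\in T(u,X)$. So its $q_X$-successors lie in all corresponding $s_t$, that is, in $I_{uX}$. For $u\in L$ we obtain $q_u(r)\subseteq s$, which is the side condition of (OP).

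Conversely, let $\bar p$ be safe. For a language $B$, define
$$\mathit{wp}(B)=\{\sigma\mid p_v(\sigma)\subseteq s\text{ for all }v\in B\}.$$
This map turns unions into intersections. For $t\in T_X$, choose $r_t=\mathit{wp}(XB_t)$ and $s_t=\mathit{wp}(B_t)$. Then $p_X(r_t)\subseteq s_t$, so $\bar p$ lies below the premise contracts.

We have $I_u\subseteq\mathit{wp}(u^{-1}L)$ for all $u$. For $u=\varepsilon$ this is safety, and for non-empty $u$ it follows from (3). If $t\in T(u,X)$, then $XB_t\subseteq u^{-1}L$, and hence $I_u\subseteq r_t$. If $u\in L$, then $\varepsilon\in u^{-1}L$, and hence $I_u\subseteq s$. So the side conditions hold.

For an arbitrary index set $J$, apply both arguments to each $j\in J$. The premise contracts are the intersections of those for the individual $j$, and they are safe by monotonicity. ∎

In the model with failure, each $\mathit{wp}(B_t)$ and $\mathit{wp}(XB_t)$ omits $\mathsf{err}$ if $s$ does, and is the set of all states if $s$ is. So this proof stays within the predicates of [16].

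**Proof of Theorem 3(2).** Choose distinct states $\mathit{pre}(j,u)$ and $\mathit{suf}(j,v)$ for $1\le j\le k$ and all words $u,v$. Let $p_X$ consist of the following transitions:

- $\mathit{pre}(j,u)\to\mathit{pre}(j,uX)$,
- $\mathit{suf}(j,Xv)\to\mathit{suf}(j,v)$,
- $\mathit{pre}(j,u)\to\mathit{suf}(j',v)$, unless $j=j'$ and $uXv\in L$.

Let $r_j=\{\mathit{pre}(j,\varepsilon)\}$ and $s_j=\mathit{States}\setminus\{\mathit{suf}(j,\varepsilon)\}$. A run from $\mathit{pre}(j,\varepsilon)$ to $\mathit{suf}(j,\varepsilon)$ takes exactly one transition of the third kind, and this transition has $j'=j$. The label of the run is therefore not in $L$, so $\bar p$ is safe.

Adding any of the excluded transitions of the third kind creates such a run with a label in $L$. Hence, for every safe $\bar q\supseteq\bar p$, the complement of $q_X$ restricted to $\mathit{pre}\times\mathit{suf}$ consists of $k$ diagonal copies of $C_X$. A non-empty rectangle contained in this set lies in one copy. Its rank is thus $k\rho_X$. ∎

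**Proof of Corollary 4.** Locality means that all $\rho_X\le1$. If $L$ is regular, grouping the rows of $C_X$ by the residual $(uX)^{-1}L$ gives a finite cover. If all $\rho_X$ are finite, (3) leaves only finitely many residuals, so $L$ is regular. In any case, $C_X$ is countable.

The closedness claims now follow from Theorem 3(1). If some $\rho_X\ge2$, Theorem 3(2) shows that no $\mathcal W_k$ is closed. If some $\rho_X$ is infinite, it shows that $\mathcal W_{\mathrm{fin}}$ is not closed. Theorem 2 turns this into non-compositionality. ∎

### A.3 Proofs for Section 5

**Proof of Theorem 5.** Let $L$ be local. For a tuple $\bar p$, form a graph with the nodes $(\sigma,\mathit{start})$, $(\sigma,\mathit{end})$, $(\sigma,X,\mathit{in})$, and $(\sigma,X,\mathit{out})$. There is an edge $(\sigma,X,\mathit{in})\to(\tau,X,\mathit{out})$ for each $(\sigma,\tau)\in p_X$. The remaining *control edges* keep the state and lead

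- from $\mathit{start}$ to $(X,\mathit{in})$ for $X\in\mathit{First}$,
- from $(X,\mathit{out})$ to $(Y,\mathit{in})$ for $XY\in\mathit{Follow}$,
- from $(X,\mathit{out})$ to $\mathit{end}$ for $X\in\mathit{Last}$, and from $\mathit{start}$ to $\mathit{end}$ if $\varepsilon\in L$.

By locality, the non-empty prefixes of words in $L$ are exactly the words consistent with $\mathit{First}$ and $\mathit{Follow}$. So $\bar p$ is safe for $\mathsf{op}_L^\downarrow$ and the ranked contract $(f,g)$ if and only if

- (i) $g(\tau)\le f(\sigma)$ whenever $(\sigma,\mathit{start})$ reaches $(\tau,\mathit{end})$, and
- (ii) no infinite path leaves $(\sigma,\mathit{start})$ if $f(\sigma)<g(\mathsf{err})$.

Let $\bar p$ be safe. For a node $\nu$, let $\mu(\nu)$ be the least $f(\sigma)$ such that $(\sigma,\mathit{start})$ reaches $\nu$, or a new top element if there is no such $\sigma$. Then $\mu$ does not increase along edges, $\mu(\sigma,\mathit{start})=f(\sigma)$, and $g(\tau)\le\mu(\tau,\mathit{end})$ by (i).

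Call $\nu$ *low* if $\mu(\nu)<g(\mathsf{err})$. Successors of low nodes are low, and by (ii) no infinite path starts in a low node. So the low nodes carry ordinals $o(\nu)$ that strictly decrease along edges. Set $o(\nu)=0$ elsewhere, and order the pairs $H(\nu)=(\mu(\nu),o(\nu))$ lexicographically. Then $H$ does not increase along any edge, and it strictly decreases along edges from low nodes. Define the ranked contracts
$$q_X=\{(\sigma,\tau)\mid H(\tau,X,\mathit{out})\le H(\sigma,X,\mathit{in})\}\ \supseteq\ p_X .$$

In the graph for $\bar q$, the function $H$ still does not increase, and it still strictly decreases along control edges from low nodes. A path from $(\sigma,\mathit{start})$ to $(\tau,\mathit{end})$ gives $g(\tau)\le\mu(\tau,\mathit{end})\le f(\sigma)$, which is (i). An infinite path from a low node would stay among low nodes and take infinitely many control edges. This is impossible in a well-order, which gives (ii). So $\bar q$ is safe. ∎

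### A.4 Proofs for Section 6

**Upper bounds in Theorem 6.** On $n$ states, there are at most $4^n$ contracts in $\mathcal W_1$ and $2^{n^2}$ contracts overall. There are at most $(2n)^{2n}$ ranked contracts, since only the relative order of the $2n$ values matters. By Theorems 3 and 5, we thus have a closed format $\mathcal C$ of size $2^{O(b(n))}$ in each case.

Saturate the set of pairs (subsketch of the input, contract in $\mathcal C$) under (OP) and (ANG). By the proof of Theorem 1, this finds exactly the realized contracts. Arities are bounded, so the number of rule instances is polynomial in $M$ and $|\mathcal C|$.

Side conditions can be checked in polynomial time. Membership of $(\sigma,\tau)$ in $\mathsf{op}_L(\bar q)$ is non-emptiness of the intersection of $L$ with a regular language. By König's lemma, $\sigma$ has an infinite run of the kind in Section 5 exactly if infinitely many prefixes of words in $L$ label runs from $\sigma$. This is a finiteness test for a context-free language. ∎

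For the lower bounds, we begin with the key step. A program is *failure-free* if it never leads from an ordinary state to $\mathsf{err}$. From here on, we describe relations on ordinary states only.

**Lemma 8 (Sharing).** *Let $L$ be non-local. There is a finite set $Q\ni0$ with the following property. Let $a_1,a_2$ and $b_1\subseteq b_2$ be relations on a set $D$, identified with $D\times\{0\}$. Then there is a context $K$ over the ordinary states $D\times Q$ such that, for every failure-free $p$, the program $K[p]$ is failure-free and denotes*
$$a_1\,[\![p]\!]\,b_1\ \cup\ a_2\,[\![p]\!]\,b_2 .$$
*This holds for both partial and total correctness.*

*Proof.* Since (1) fails, there are a letter $X$ and words with $u_1Xv_1\in L$, $u_2Xv_2\in L$, and $u_1Xv_2\notin L$. Let $Q$ consist of $0$ and disjoint copies of the positions $0,\dots,|w|$ in each of the four words $w=u_1,u_2,v_1,v_2$. We use the following commands, for $i,j\in\{1,2\}$.

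- $\mathsf{step}_Y$ advances the position by one if the next letter of the current word is $Y$.
- $\mathsf{enter}$ applies $a_i$ and moves from $0$ to the start of $u_i$.
- $\mathsf{call}$ moves from the end of $u_i$ to $0$.
- $\mathsf{ret}$ moves from $0$ to the start of $v_j$.
- $\mathsf{exit}$ applies $b_j$ and moves from the end of $v_j$ to $0$.

Only $\mathsf{enter}$ and $\mathsf{exit}$ change the $D$-component. Let $K=\mathsf{enter};\mathsf{op}_L(\bar t);\mathsf{exit}$, where $t_X=\mathsf{step}_X+(\mathsf{call};\square;\mathsf{ret})$ and $t_Y=\mathsf{step}_Y$ for $Y\ne X$.

A run of $\bar t$ from the start of $u_i$ to the end of $v_j$ has the label $u_iXv_j$ and executes $p$ exactly once. So $K[p]$ denotes the union of $a_i[\![p]\!]b_j$ over all $(i,j)$ with $u_iXv_j\in L$. This includes $(1,1)$ and $(2,2)$ and excludes $(1,2)$. A possible term for $(2,1)$ is absorbed because $b_1\subseteq b_2$. Runs only move forward through the words, so none is infinite. ∎

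**Lower bounds in Theorem 6.**

*The machine.* An *alternating register machine* has finitely many locations and $d$ registers with values in $\{0,\dots,h-1\}$, initially zero. Each location offers one or more alternative instructions of the forms

- accept,
- test $x_i=a$ and go to $\ell'$,
- assign $x_i:=a$ and go to $\ell'$,
- go to both $\ell'$ and $\ell''$.

A failing test blocks. A configuration accepts if it has a finite computation tree that picks one instruction per node and has "accept" at every leaf.

By the time hierarchy theorem [7], some language $A$ is decidable in time $2^{O(\lambda)}$ on inputs of length $\lambda$, but not in time $O(2^{2\lambda})$. By [4], every language decidable in time $2^{O(\lambda)}$ is accepted by an alternating Turing machine in space $O(\lambda)$.

Store the tapes of this machine in registers, and keep its state and head positions in the location. A register is read by guessing and testing its value, and the input is written by initial assignments. This reduces $A$ in polynomial time to acceptance by register machines. We may choose either $h=2$ and $d=O(\lambda)$, or $d=h$ and $h\log h=O(\lambda)$.

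*The reduction.* We fix disjoint sets $\mathit{Rows}$ and $\mathit{Cols}$ of ordinary states and encode each valuation $x$ by a set $Z_x\subseteq\mathit{Rows}\times\mathit{Cols}$. A program *avoids* $Z_x$ if its semantics is disjoint from $Z_x$. We need three gadgets, which have to work for all $x$ and all failure-free $p$.

- **Test.** A failure-free command that avoids $Z_x$ exactly if the test succeeds on $x$.
- **Assignment.** A context $K$ such that $K[p]$ is failure-free, and avoids $Z_x$ exactly if $p$ avoids $Z_{x'}$, where $x'$ is the updated valuation.
- **Start.** A context $K_0$ and predicates $r,s$ such that $\{r\}K_0[p]\{s\}$ holds exactly if $p$ avoids $Z_0$, the encoding of the initial valuation.

Introduce a non-terminal $\mathsf N_\ell$ for each location. The four kinds of instructions give productions with the right-hand sides
$$\emptyset,\qquad \mathsf{test}+\mathsf N_{\ell'},\qquad K[\mathsf N_{\ell'}],\qquad \mathsf N_{\ell'}+\mathsf N_{\ell''}.$$
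All derived programs are failure-free, and a choice avoids $Z_x$ exactly if both branches do. By induction on derivations and on computation trees, $\mathsf N_\ell$ derives a program that avoids $Z_x$ if and only if $(\ell,x)$ accepts. So the machine accepts from its initial location $\ell_0$ if and only if $\models\langle\{r\}\rangle K_0[\mathsf N_{\ell_0}]\langle\{s\}\rangle$.

In each case below, $M$ is polynomial in $\lambda$ and $b(n)\le\kappa\lambda$ for a constant $\kappa$. An algorithm for $\epsilon=1/\kappa$ would decide $A$ in time $2^\lambda\lambda^{O(1)}$, a contradiction. It remains to build the gadgets.

*Gadgets for $b(n)=n$ and $b(n)=n^2$.* Take $h=2$ and arrange the registers in a matrix $(x_{ij})$, padding if necessary. Let $\mathit{Rows}$ be its row indices, and let $\mathit{Cols}$ be the pairs $(j,a)$ with $a\in\{0,1\}$. Define
$$Z_x=\{(i,(j,1-x_{ij}))\mid i,j\}.$$
The test $x_{ij}=a$ is the command $\{(i,(j,a))\}$. For the start, take $K_0=\square$ and $r=\mathit{Rows}$, and let $s$ consist of the ordinary states other than the columns $(j,1)$.

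For the assignment $x_{ij}:=a$, put $\gamma=(j,1-a)$ and $\gamma'=(j,a)$. We use two maps of the form $p\mapsto a_1pb_1\cup a_2pb_2$ with $b_1\subseteq b_2$:

| | $a_1$ | $b_1$ | $a_2$ | $b_2$ |
|---|---|---|---|---|
| $\mathit{release}$ | $\mathrm{id}_{\{i\}}$ | $\mathrm{id}_{\mathit{Cols}\setminus\{\gamma'\}}$ | $\mathrm{id}_{\mathit{Rows}\setminus\{i\}}$ | $\mathrm{id}_{\mathit{Cols}}$ |
| $\mathit{forbid}$ | $\mathrm{id}_{\mathit{Rows}}$ | $\mathrm{id}_{\mathit{Cols}}$ | $\mathrm{id}_{\{i\}}$ | $\mathrm{id}_{\mathit{Cols}}\cup(\{\gamma\}\times\mathit{Cols})$ |

On $\mathit{Rows}\times\mathit{Cols}$, the first map deletes $(i,\gamma')$. The second fills row $i$ if $(i,\gamma)$ is present, and otherwise changes nothing. Row $i$ of $Z_x$ is non-empty. Hence $\mathit{forbid}(\mathit{release}(p))$ avoids $Z_x$ exactly if $p$ avoids
$$(Z_x\cup\{(i,\gamma)\})\setminus\{(i,\gamma')\}=Z_{x'} .$$

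If the matrix has a single row, the maps simplify to $a_1pb_1$ and $a_2pb_2$, respectively. They need only sequential composition, and $n=O(\lambda)$. If a non-local operator is available, we use a square matrix and implement both maps by Lemma 8. Then $n=O(\sqrt\lambda)$.

*Gadgets for $b(n)=n\log n$.* Take $d=h$. The columns are $y_0,\dots,y_{h-1}$. The rows are $\mathit{con}_a$ for each value $a$, and $\mathit{reg}_i$ and $\mathit{co}_i$ for each register $i$. A valuation $x$ determines
$$f_x(\mathit{con}_a)=a,\qquad f_x(\mathit{reg}_i)=x_i,\qquad f_x(\mathit{co}_i)=h-1-x_i,$$
and we set $Z_x=\{(\alpha,y_a)\mid a>f_x(\alpha)\}$.

The test $x_i=a$ is the command $\{(\mathit{reg}_i,y_a),(\mathit{co}_i,y_{h-1-a})\}$. It avoids $Z_x$ exactly if $a\le x_i$ and $a\ge x_i$.

The assignment $x_i:=a$ is the context $\mathsf{copy};\square$. The command $\mathsf{copy}$ consists of the identity on the rows other than $\mathit{reg}_i$ and $\mathit{co}_i$, together with $(\mathit{con}_a,\mathit{reg}_i)$ and $(\mathit{con}_{h-1-a},\mathit{co}_i)$. Each row $\alpha'$ has exactly one $\mathsf{copy}$-predecessor $\alpha$, and $f_x(\alpha)=f_{x'}(\alpha')$. This gives the required equivalence.

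For the start, add states $z_0,\dots,z_h$ and let
$$K_0=\big(\mathsf{down}+(\mathsf{in};\square;\mathsf{out})\big)^*$$
with the total version of Kleene star. The commands $\mathsf{down}$, $\mathsf{in}$, and $\mathsf{out}$ consist of all pairs $(z_{a+1},z_a)$, $(z_{f_0(\alpha)+1},\alpha)$, and $(y_a,z_a)$, respectively. Let $r$ and $s$ both be the set of ordinary states.

A transition $(\alpha,y_a)$ of $p$ gives the loop body the transition $z_{f_0(\alpha)+1}\to z_a$. If $a>f_0(\alpha)$, this closes a cycle with $\mathsf{down}$, and the loop fails. If $p$ avoids $Z_0$, every transition of the body decreases the index, and the loop terminates without failure. Finally, $n=O(h)$, so $n\log n=O(\lambda)$. ∎

**Proof of Corollary 7.** We first find a context $K$ and predicates $r,s$ such that, for failure-free $p$, the triple $\{r\}K[p]\{s\}$ holds exactly if $p$ avoids a set $Z\subseteq\mathit{Rows}\times\mathit{Cols}$ of rank greater than $k$.

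With a non-local operator, nest assignment contexts so that $Z=Z_x$ for the identity matrix $x$ of order $k+1$. The restriction of $Z$ to the columns $(j,0)$ is a diagonal with $k+1$ entries.

With the total Kleene star, take $K=K_0$, $Z=Z_0$, and $h=k+2$. No rectangle contained in $Z_0$ contains two of the $k+1$ pairs $(\mathit{con}_a,y_{a+1})$.

Now let $q=(\mathit{Rows}\times\mathit{Cols})\setminus Z$. Let $\mathsf N$ list the commands $q\cup\{e\}$ for $e\in Z$, and let $\mathsf N'::=\mathsf N\mid q$. The argument for (2) gives $\mathsf N\equiv_{\mathcal W_k}\mathsf N'$. Only $\mathsf N'$ derives a program that avoids $Z$. ∎
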